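\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand\mytop[2]{\genfrac{}{}{0pt}{}{#1}{#2}}
\def\e{{\rm e}}
\def\im{{\rm i}}
\def\d{{\rm d}}
\def\id{\,{\rm d}}
\def\D{{\rm D}}
\def\E{{\mathcal E}}
\def\bigO{{\mathcal O}}
\def\erfc{\operatorname{erfc}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title[Smoothing of the higher-order Stokes phenomenon: a short proof]
{A short proof, and a correction, of the uniform smoothing of the higher-order Stokes phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berry's error function describes the birth of an exponentially small term at a Stokes line. Howls, King, Nemes and Olde Daalhuis found its counterpart for the higher-order Stokes phenomenon: a Gaussian convolution of an error function, which approximates the second hyperterminant uniformly. We give a short proof of this law. The remainder is differentiated once, all exponentials but one cancel, and a single integral is left to estimate. Two examples show that the original theorem is false as printed: the arguments of the approximant and the scale of the error both have to be amended. We prove the amended theorem on the whole of the original parameter range, together with its next term, and we recover the printed statement where the two Stokes phenomena occur together.
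\end{abstract}

\maketitle

\section{Introduction}

An asymptotic expansion can acquire an exponentially small term when its variable crosses a Stokes line. Berry \cite{Berry} discovered that, after optimal truncation, the new term enters continuously, with an error function as its multiplier. Behind this law stands the uniform asymptotics of the incomplete gamma function, or first hyperterminant $F^{(1)}$ \cite{Olver,Temme79,Temme96}.

When three exponentials compete, a Stokes multiplier may itself change. This effect goes back to Berk {\it et al.} \cite{BNR}, and was developed as the higher-order Stokes phenomenon in \cite{CM,HLO}. It is carried by the second hyperterminant $F^{(2)}$ \cite{OD}. Nemes \cite{Nemes} proved that it is smooth when the Borel singularities are collinear and equally spaced.

The general case is due to Howls, King, Nemes and Olde Daalhuis \cite{HKNO}. Their main result, Theorem 9.3, approximates $F^{(2)}$ uniformly in terms of
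\begin{equation}\label{Erfc}
\erfc(x;y;\lambda)=\frac2{\sqrt\pi}\int_x^\infty\e^{-(\tau-y)^2}\erfc(\lambda\tau)\id\tau .
\end{equation}
(Our references are to the arXiv version.) Their proof, the only one we know of, solves a second-order differential equation for $F^{(2)}$, splits the solution into three integrals, and makes three expansions of Bleistein's type.

In this paper we choose $x,y,\lambda$ so that \eqref{Erfc} contains exactly the same exponentials as $F^{(2)}$. The remainder then has an elementary derivative, and the result follows from one integration.

This choice differs from that of \cite{HKNO}, and some change is unavoidable: \emph{Theorem 9.3 of \cite{HKNO} is false as printed}. What we prove, under its full hypotheses, is the same formula with amended arguments in \eqref{Erfc} and an amended error scale. The printed formula is deduced from ours near the collinear configuration. No result of \cite{HKNO} is assumed.

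The ingredients have earlier sources. The approximant \eqref{Erfc} and the representation \eqref{W} below are from \cite{HKNO}, though our derivation of \eqref{W} is different. The function \eqref{Erfc} is a bivariate normal probability, and the formula for its derivative with respect to the correlation is Plackett's \cite{Plackett}. Related approximations for double integrals with two polar lines were given by Jones \cite{Jones}, and by Kolassa and Li \cite{KL}. Fixing parameters by matching critical values is the principle of Chester, Friedman and Ursell \cite{CFU}, and our integration by parts is Bleistein's \cite{Bleistein}.

The background is in \S\ref{background} and the results are in \S\ref{results}. The two counterexamples occupy \S\ref{examples}, and the proofs are in \S\ref{proofs}. Two appendices derive the identities that we need for $F^{(2)}$ and for \eqref{Erfc}.

\section{Hyperterminant background}\label{background}

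\subsection{Notation}
With $\int_0^{[\eta]}=\int_0^{\infty\e^{\im\eta}}$, the first two hyperterminants are
\begin{align*}
F^{(1)}\left(z;\mytop{N_0+1}{\sigma_0}\right)&=\int_0^{[\pi-\arg\sigma_0]}\frac{\e^{\sigma_0\tau}\tau^{N_0}}{z-\tau}\id\tau,\\
F^{(2)}\left(z;\mytop{N_0+1,}{\sigma_0,}\mytop{N_1+1}{\sigma_1}\right)&=\int_0^{[\pi-\arg\sigma_0]}\!\!\int_0^{[\pi-\arg\sigma_1]}
\frac{\e^{\sigma_0\tau_0+\sigma_1\tau_1}\tau_0^{N_0}\tau_1^{N_1}}{(z-\tau_0)(\tau_0-\tau_1)}\id\tau_1\id\tau_0,
\end{align*}
for $|\arg(\sigma_0z)|<\pi$ and $0<\arg\sigma_1-\arg\sigma_0<2\pi$. Elsewhere they are defined by analytic continuation. Put $\sigma_2=\sigma_0+\sigma_1$, $N_2=N_0+N_1$, and
\begin{gather*}
v_j(z)=\frac{\e^{-\sigma_jz}}{z^{N_j}}F^{(1)}\left(z;\mytop{N_j+1}{\sigma_j}\right),\qquad
G(z)=\frac{\e^{-\sigma_2z}}{z^{N_2}}F^{(2)}\left(z;\mytop{N_0+1,}{\sigma_0,}\mytop{N_1+1}{\sigma_1}\right),\\
C=\frac{\sigma_2^{N_2+1}}{\sigma_0^{N_0+1}\sigma_1^{N_1}}\frac{\Gamma(N_0+1)\Gamma(N_1+1)}{\Gamma(N_2+2)}\,
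{}_2F_1\!\left(\mytop{1,N_0+1}{N_2+2};1+\frac{\sigma_1}{\sigma_0}\right),
\end{gather*}
where $C$ is continued from $\Im(\sigma_1/\sigma_0)>0$.

Throughout, $N=|N_1|\to\infty$ and $\delta>0$ is fixed. We assume for $j=0,1$ that
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\sigma_j,\ \sigma_jz/N_j\ \text{and their reciprocals are bounded},\\
|\arg N_j|\le\tfrac\pi2-\delta,\qquad|\arg(\sigma_1/\sigma_0)|\le\pi-2\delta,\qquad
|\arg(\e^{-\frac\pi2\im}\sigma_jz)|\le\pi-\delta .
\end{gathered}
\end{equation}
The same bounds then hold for $j=2$, and $|N_j|\asymp|z|\asymp N$. The hypotheses of \cite[Theorem 9.3]{HKNO} imply \eqref{H}. There the condition on $\sigma_1/\sigma_0$ is the stronger one $|\arg(\sigma_0N_1/(\sigma_1N_0))|\le\pi-2\varepsilon-2\delta$, where $|\arg N_j|\le\varepsilon$. All our estimates are uniform under \eqref{H}.

Let $\zeta_j=\e^{\pi\im}N_j/\sigma_j$, $\nu=-\im\ln(\zeta_0/\zeta_1)$ and $\D=t\,\d/\d t$. We work in the regions
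\[
S_\kappa=\left\{t:\ |t|>\kappa N,\ \ |\arg(\e^{-\pi\im}\sigma_jt)|<\tfrac32\pi-\kappa\ \text{ for }j=0,1\right\},\qquad S=S_0 .
\]
In $S$ we have $|\arg(t/\zeta_j)|\le2\pi-\delta$ for $j=0,1,2$. For a small fixed $\kappa>0$, the region $S_\kappa$ contains $z$ and the three points $\zeta_j$. Integrals $\int_z^\infty$ run in $S$ and end along the ray $L$ on which $\arg(\sigma_0t)=-\arg(\sigma_1t)$. On $L$ we have $|\arg(\sigma_jt)|\le\frac\pi2-\delta$. Appendix \ref{appA} shows that
\begin{equation}\label{W}
W(z):=G(z)+Cv_2(z)=-\int_z^\infty v_0(t)v_1'(t)\id t .
\end{equation}

\subsection{The ordinary Stokes phenomenon}
Define $\alpha(u)$ by $\frac12\alpha^2=1-u+\ln u$, with $\alpha\sim\im(u-1)$ as $u\to1$. This function is univalent in $|\arg u|<2\pi$ \cite[\S5]{Temme79}. Put
\[
\alpha_j(t)=\alpha(t/\zeta_j),\qquad g_j(t)=\frac1{\im(t/\zeta_j-1)}-\frac1{\alpha_j(t)},\qquad X_j(t)=\alpha_j(t)\sqrt{\tfrac12N_j}.
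\]
(In \cite{HKNO} the sign of $\alpha_1$ is reversed, but only its square occurs in Theorem 9.3.) Then
\begin{equation}\label{X}
\D X_j^2=N_j+\sigma_jt,\qquad X_j\sim\sqrt{\sigma_jt}\quad(t\to\infty),\qquad X_j\sim-\im\sqrt{N_j\ln(1/|t|)}\quad(t\to0).
\end{equation}
In particular
\begin{equation}\label{Q}
Q:=X_0^2+X_1^2=X_2^2+Y^2,\qquad Y^2=N_0\ln(\zeta_2/\zeta_0)+N_1\ln(\zeta_2/\zeta_1),
\end{equation}
and $Y=\bigO(N^{1/2})$ does not depend on $t$.

Since $v_j(t)=-\e^{\pi\im N_j}\Gamma(N_j+1)\Gamma(-N_j,\sigma_jt)$, we have
\begin{equation}\label{Dv}
\D v_j=c_j\e^{-X_j^2},\qquad c_j=\Gamma(N_j+1)\e^{N_j}N_j^{-N_j}=\sqrt{2\pi N_j}\left(1+\bigO(N^{-1})\right).
\end{equation}
We also use Temme's expansion of the incomplete gamma function (\cite{Temme96}, \cite[\S8.12]{DLMF}). Uniformly for $|\arg N_j|\le\frac\pi2-\delta$ and $|\arg(t/\zeta_j)|\le2\pi-\delta$,
\begin{equation}\label{Temme}
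v_j=\pi\im\erfc X_j+\rho_j\e^{-X_j^2},\qquad\rho_j=\im\sqrt{\frac{2\pi}{N_j}}\left(g_j+\bigO(N^{-1})\right).
\end{equation}
Here $g_j$ is analytic and bounded, with $g_j(\zeta_j)=\im/3$. Finally, we recall that $|\erfc x|\le|\e^{-x^2}|$ when $\Re x\ge0$.

\subsection{The smoothing function}
For this subsection let $X_0,X_1,\theta$ be independent variables, and put
\begin{gather}
\E(X_0,X_1,\theta)=\erfc(X_0\cot\theta;\,X_0\cot\theta-X_1;\,\tan\theta),\notag\\
X_2=X_0\sin\theta+X_1\cos\theta,\qquad Y=X_0\cos\theta-X_1\sin\theta .\label{rot}
\end{gather}
Appendix \ref{appB} shows that $\E$ continues to the entire function
\begin{equation}\label{polar}
\E=\frac4\pi\int_\theta^{\pi/2}\!\!\int_0^\infty\e^{-(X_0+r\sin\varphi)^2-(X_1+r\cos\varphi)^2}r\id r\id\varphi,
\end{equation}
and that
\begin{equation}\label{dE}
\d\E=\erfc X_0\,\d(\erfc X_1)+\erfc X_2\,\d(\erfc Y)-\tfrac2\pi\e^{-X_0^2-X_1^2}\id\theta .
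\end{equation}

\section{Summary of main results}\label{results}

\subsection{The original approximation}
Let
\[
d_1=\frac{\im\alpha_0(\zeta_1)}{1-\zeta_1/\zeta_0}=\frac{\d\alpha_1}{\d\alpha_0}(\zeta_1),\qquad
\cot\widetilde\theta=d_1\sqrt{\frac{N_1}{N_0}},\qquad
\widetilde X_1=\left(X_0(z)-X_0(\zeta_1)\right)\cot\widetilde\theta .
\]
The approximant of \cite{HKNO} is
\[
\widetilde\E=\E(X_0,\widetilde X_1,\widetilde\theta)=\erfc\left(d_1\alpha_0(z)\sqrt{\tfrac12N_1};\,d_1\alpha_0(\zeta_1)\sqrt{\tfrac12N_1};\,d_1^{-1}\sqrt{N_0/N_1}\right).
\]
Define $\widetilde R$ by $G=-Cv_2-\pi^2\widetilde\E+\widetilde R$. Theorem 9.3 of \cite{HKNO} asserts that
\begin{equation}\label{printed}
\widetilde R=\bigO(\widetilde MN^{-1/2}),\qquad\widetilde M=|\widetilde\E|+|\erfc X_2|+|N_2^{-1/2}\e^{-Q}|,
\end{equation}
and gives an additional term for $\widetilde R$ with error $\bigO(\widetilde MN^{-1})$.

\subsection{The uniform approximation}
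By \eqref{Q}, the pairs $(X_0,X_1)$ and $(X_2,Y)$ differ by a complex rotation. We let $\theta$ be its angle:
\begin{equation}\label{theta}
\e^{\im\theta(t)}=\frac{X_1+\im X_0}{X_2+\im Y},\qquad\e^{-\im\theta(t)}=\frac{X_1-\im X_0}{X_2-\im Y}.
\end{equation}
The sign of $Y$ is chosen so that these quotients have no poles in $S$, which is possible by Lemma \ref{angle}. As $t\to\infty$, $\cos\theta\to\sqrt{\sigma_1/\sigma_2}$ and $\sin\theta\to\sqrt{\sigma_0/\sigma_2}$. We take the branch of $\theta$ whose limit lies in $0<\Re\theta<\frac\pi2$. The relations \eqref{rot} now hold for every $t\in S$.

\begin{theorem}\label{main}
Assume \eqref{H}, and let $X_j,\theta,v_j,g_1$ be evaluated at $z$. Then
\[
\frac{\e^{-\sigma_2z}}{z^{N_2}}F^{(2)}\left(z;\mytop{N_0+1,}{\sigma_0,}\mytop{N_1+1}{\sigma_1}\right)=-Cv_2-\pi^2\E(X_0,X_1,\theta)+R,
\]
where $R=\bigO(MN^{-1/2})$ and
\[
M=|\e^{-X_1^2}\erfc X_0|+|\e^{-Y^2}\erfc X_2|+N^{-1/2}|\e^{-Q}| .
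\]
More precisely, with $H=\D\theta-\sqrt{N_1/N_0}\,g_0\,\D\alpha_1+\im\sqrt{N_0/N_1}\,g_1$,
\begin{equation}\label{next}
R=\im\sqrt{\frac{2\pi}{N_1}}\,g_1\e^{-X_1^2}v_0-\sqrt{\frac{2\pi}{N_2}}\,H(\zeta_2)\e^{-Y^2}v_2
+2\pi\frac{H(z)-H(\zeta_2)}{N_2+\sigma_2z}\e^{-Q}+\bigO(MN^{-3/2}).
\end{equation}
\end{theorem}

\subsection{Near the collinear configuration}
If $\nu=0$, then $Y=0$, $\tan\theta=\sqrt{N_0/N_1}$, and $\E=\widetilde\E$ for all $z$. The next result covers a neighbourhood of this case. It includes the zone in which $X_2$ and $Y$ are bounded, where both Stokes phenomena take place at once.

\begin{corollary}\label{cor}
Assume \eqref{H} and $\nu\left(1+|X_2(z)|\right)=\bigO(N^{-1/2})$.
\begin{enumerate}
\item[(i)] We have $\widetilde R=\bigO(MN^{-1/2})$. If $\Re X_0\ge0$ and $\Re X_2\ge0$, then \eqref{printed} holds.
\item[(ii)] If $X_2$ is bounded, then
\begin{equation}\label{zone}
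\widetilde R=\frac{\pi\im\sqrt{2\pi}}3\left(\frac{N_0-N_1}{\sqrt{N_0N_1N_2}}\e^{-Y^2}\erfc X_2-\frac{\e^{-X_1^2}\erfc X_0}{\sqrt{N_1}}\right)+\bigO(N^{-1}).
\end{equation}
If $X_2$ stays in a compact set free of zeros of $\erfc$, then \cite[Theorem 9.3]{HKNO} holds as printed, including its additional term.
\end{enumerate}
\end{corollary}

\section{Two counterexamples}\label{examples}

Both examples satisfy the hypotheses of \cite[Theorem 9.3]{HKNO}, and neither uses Theorem \ref{main}. In both, $N_0=N_1=N>0$. Note that $\widetilde R=W+\pi^2\widetilde\E$.

\subsection{The arguments must be amended}
Take $\sigma_0=1$, $\sigma_1=2$ and $z=xN$ with $x>0$. Then $d_1>0$, $d_1^2=8\ln2-4<2$ and $Y^2=N\ln\frac89<0$. Each of $X_j$, $\widetilde X_1$ is $\sqrt N$ times a function of $x$, and as $x\to\infty$,
\[
X_j\sim\sqrt{\sigma_jxN},\qquad\widetilde X_1\sim d_1\sqrt{xN}.
\]
Fix $x$ so large that $\Re X_j(t)>0$ for $t\ge z$, that $\Re\widetilde X_1>0$, and that $\Re(X_1^2-\widetilde X_1^2)=cN$ with $c>0$. Watson's lemma, applied to \eqref{polar}, gives
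\[
\widetilde\E\sim\frac{\e^{-X_0^2-\widetilde X_1^2}\cos\widetilde\theta}{\pi X_0(X_0\sin\widetilde\theta+\widetilde X_1\cos\widetilde\theta)},
\qquad\text{so that}\qquad|\widetilde\E|\asymp N^{-1}\e^{cN}|\e^{-Q}|.
\]
Everything else is $\bigO(\e^{-Q})$. Indeed $|\erfc X_2|\le\e^{Y^2}|\e^{-Q}|$. For $t\ge z$ we have $v_0\D v_1=\bigO(N^{1/2}\e^{-Q(t)})$ and $\D Q\ge2N$, so that $W=\bigO(\e^{-Q(z)})$ by \eqref{W}. Hence
\[
|\widetilde R|/\widetilde M\to\pi^2,
\]
contradicting \eqref{printed}. The proof in \cite{HKNO} treats $\exp(X_1^2-\widetilde X_1^2)$, written there as $\e^{N_1r}$, as bounded. Here it is exponentially large.

\subsection{The error scale must be amended}
Take $\sigma_0=\sigma_1=1$, so that $X_0=X_1=X$ and $X_2=\sqrt2X$. Then $W=\frac12v_0^2$ and $\widetilde\E=\E=\frac12\erfc^2X$. By \eqref{Temme},
\[
\widetilde R=\rho_0\e^{-X^2}\left(\pi\im\erfc X+\tfrac12\rho_0\e^{-X^2}\right).
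\]
Choose $z$ so that $|\alpha_0(z)|$ is a small positive constant, $\Re X<0$ and $|\e^{-X^2}|=N^{1/4}$. Then $|X|\asymp N^{1/2}$, so that $\erfc X\to2$ and $\widetilde M=\bigO(1)$. But $|\rho_0|\asymp N^{-1/2}$, and hence $|\widetilde R|\asymp N^{-1/4}$. Thus \eqref{printed} fails even though the two approximants coincide.

\section{Proofs of the main results}\label{proofs}

The proof of Theorem \ref{main} rests on two lemmas. Call a function $h$, which may depend on the parameters, \emph{admissible} if it is analytic in $S$ and is $\bigO(|t/\zeta_2|^{1/2})$ in $S_\kappa$ for each fixed $\kappa>0$.

\begin{lemma}\label{angle}
The sign of $Y$ can be chosen so that $\theta$ is analytic in $S$. Then $\D\theta=\bigO(1)$ in $S_\kappa$ for each fixed $\kappa>0$.
\end{lemma}

\begin{lemma}\label{int}
Let $h$ be admissible, and put
\[
J[h]=\int_z^\infty\e^{-X_2^2(t)}h(t)\frac{\d t}t,\qquad m=|\erfc X_2(z)|+N^{-1/2}|\e^{-X_2^2(z)}|.
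\]
Then $J[h]=\bigO(mN^{-1/2})$ and
\[
J[h]=-\frac{h(\zeta_2)}{c_2}v_2(z)+\frac{h(z)-h(\zeta_2)}{N_2+\sigma_2z}\e^{-X_2^2(z)}+\bigO(mN^{-3/2}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We have $R=W+\pi^2\E$, where $\D W=v_0\D v_1$ by \eqref{W}. Since $Y$ is constant, \eqref{dE} gives
\[
\D\E=\erfc X_0\,\D(\erfc X_1)-\tfrac2\pi\e^{-Q}\D\theta .
\]
Insert \eqref{Temme} for $v_1$ and then for $v_0$, and use \eqref{Dv} for $\D v_0$. The terms containing $\erfc X_0$ cancel:
\begin{align*}
\D\left(R-\rho_1\e^{-X_1^2}v_0\right)
&=\left(\pi\im v_0+\pi^2\erfc X_0\right)\D(\erfc X_1)-\rho_1\e^{-X_1^2}\D v_0-2\pi\e^{-Q}\D\theta\\
&=-\e^{-Q}h,\qquad\qquad h=2\pi\D\theta+2\im\sqrt\pi\,\rho_0\D X_1+c_0\rho_1 .
\end{align*}
As $t\to\infty$ along $L$, the functions $W$ and $\rho_1\e^{-X_1^2}v_0$ tend to zero. So does $\E$, by \eqref{decay}, because $X_1\sim\sqrt{\sigma_1t}$ and $X_0\sim X_1\tan\theta\sim\sqrt{\sigma_0t}$. Since $Q=X_2^2+Y^2$, integration gives the exact formula
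\begin{equation}\label{exact}
R=\rho_1\e^{-X_1^2}v_0+\e^{-Y^2}J[h].
\end{equation}

By \eqref{Dv} and \eqref{Temme}, $h=2\pi H+N^{-1}h^*$. Both $H$ and $h^*$ are admissible, by Lemma \ref{angle} and because $\D\alpha_1=(1-t/\zeta_1)/\alpha_1$ is admissible. Moreover $\e^{-X_1^2}v_0=\bigO(M)$, $v_2=\bigO(m)$ and $|\e^{-Y^2}|m\le M$. Applying Lemma \ref{int} to $H$ and $h^*$ in \eqref{exact} gives both assertions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{int}]
Write $X=X_2$ and $w=\sigma_2t$. We first find a path $P$ from $z$ to infinity on which
\begin{equation}\label{path}
|\e^{-X^2(t)}|\le|\e^{-X^2(z)}|+|\erfc X(z)| .
\end{equation}
If $|\arg(\sigma_2z)|\le\frac\pi2$, go radially outwards. Otherwise go radially to the line $w=-N_2+\im y$, $y\in\mathbb R$, and then up this line. By \eqref{X},
\[
\d\Re X^2=\Re(w+N_2)\id\ln|t|\quad\text{on a ray},\qquad
\d\Re X^2=y\,|w|^{-2}\Re N_2\id y\quad\text{on the line}.
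\]
So $\Re X^2$ increases on the radial part, and on the line it has its minimum $0$ at $y=0$, where $t=\zeta_2$. This proves \eqref{path} unless $P$ passes through $\zeta_2$ and $\Re X^2(z)>0$. In that case $|\e^{-X^2}|\le1$ on $P$, and $\Re X^2>0$ until $\zeta_2$ is reached. Since $X\sim y/\sqrt{2N_2}$ as $y\to0$, this part of $P$ lies in $|\arg(-X)|<\frac\pi4$. Hence $|\erfc X(z)|=|2-\erfc(-X(z))|\ge1$, and \eqref{path} holds again.

The path consists of at most two straight pieces and lies in a fixed $S_\kappa$. On large arcs joining it to $L$ we have $\Re w\ge-\Re N_2$, so that $\e^{-X^2}$ decays like $|t|^{-\Re N_2}$. Thus $P$ may be used in $J$.

Now put $k(t)=(h(t)-h(\zeta_2))/(1-t/\zeta_2)$. By Cauchy's estimates, $k$ and $\D k$ are $\bigO(|t/\zeta_2|^{-1/2})$ in each $S_\kappa$. Since $\D X^2=N_2(1-t/\zeta_2)$ and $J[1]=-v_2/c_2$, integration by parts gives
\[
J[h]=-\frac{h(\zeta_2)}{c_2}v_2(z)+\frac{k(z)\e^{-X^2(z)}+J[\D k]}{N_2}.
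\]
We have $\int_P|t/\zeta_2|^{-1/2}|\d t/t|=\bigO(1)$, so \eqref{path} yields $J[\D k]=\bigO(mN^{1/2})$. Hence $J[h]=\bigO(mN^{-1/2})$. This bound applies to the admissible function $\D k$ too, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{angle}]
We have
\[
(X_1+\im X_0)(X_1-\im X_0)=Q=(X_2+\im Y)(X_2-\im Y).
\]
By univalence, each factor on the right has at most one zero in $S$, counted with multiplicity. We show that the same holds on the left. The sign of $Y$ can then be chosen to pair off the zeros, so that $\theta$ is analytic. (If there are no zeros, either sign serves.)

Move the two edges of $S$ slightly inwards, past no zero of $Q$. On both edges $\Re(\sigma_jt)>0$. Hence $\Re X_0^2$, $\Re X_1^2$ and $\Re Q$ increase strictly from $-\infty$ to $+\infty$ as $|t|$ increases. The ratio $\Lambda=X_0/X_1$ tends to $\sqrt{N_0/N_1}$ as $t\to0$ and to $\sqrt{\sigma_0/\sigma_1}$ as $t\to\infty$. Both limits lie in the right half-plane, and we close up the image of each edge within that half-plane. As $X_1$ has exactly one zero, the number of zeros of $X_1\pm\im X_0$ is $1$ plus the winding numbers of these two closed curves about $\pm\im$. It suffices to show that none of the four winding numbers is positive.

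The edge of smaller argument is traversed outwards. By \eqref{X}, each $X_j$ starts in the quadrant $-\frac34\pi<\arg X_j<-\frac14\pi$ and ends in $|\arg X_j|<\frac14\pi$. It passes directly from one to the other, since $\Re X_j^2$ changes sign only once. According to which of $X_0,X_1$ passes first, $\arg\Lambda$ stays in $(-\frac\pi2,\pi)$ or in $(-\pi,\frac\pi2)$. So one of the two winding numbers is zero. Their sum is the winding number of $1+\Lambda^2=Q/X_1^2$ about $0$. Both $Q$ and $X_1^2$ cross the imaginary axis once, from left to right, and $X_1^2$ does so below the origin. The sum is therefore $0$ or $-1$, according as $Q$ crosses below or above the origin.

On the other edge the functions $-\overline{X_j}$ behave in the same way. This reflection reverses winding numbers, and so does the inward direction of travel. The conclusion is therefore the same.

It remains to bound $\D\theta$. For large $|t|/N$, both quotients in \eqref{theta} are bounded, by \eqref{X}. Near any other point of $S_\kappa$, use $\alpha_2$ as the local variable, and take concentric circles of small fixed radii $r$ and $3r$. On one of them $|X_2+\im Y|\ge r|N_2/2|^{1/2}$, while $X_1+\im X_0=\bigO(N^{1/2})$. The maximum principle gives $\e^{\im\theta}=\bigO(1)$, and likewise $\e^{-\im\theta}=\bigO(1)$. Cauchy's estimate now bounds $\D\theta=-\im\e^{-\im\theta}\D\e^{\im\theta}$.
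\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In $S_\kappa$ we have $\alpha_j=\alpha_2+\bigO(\nu(1+|\alpha_2|))$, and $Y^2=Q(\zeta_2)=\bigO(N\nu^2)=\bigO(1)$. Thus \eqref{theta} gives $\theta=\arctan\sqrt{N_0/N_1}+\bigO(\nu)$ away from $\zeta_2$, and by the maximum principle also near $\zeta_2$. Similarly $\d\alpha_1/\d\alpha_0=1+\bigO(\nu)$. So $\D\theta$ and $\D(\d\alpha_1/\d\alpha_0)$ are $\bigO(\nu)$.

Differentiating the formula for $Y$ in \eqref{rot} shows that $\cot\theta=\d X_1/\d X_0$ at $\zeta_2$. By definition, $\cot\widetilde\theta$ is the value of $\d X_1/\d X_0$ at $\zeta_1$, and $\widetilde X_1$ is the linear Taylor approximation there to $X_1$ as a function of $X_0$. With $s=1+|X_2(z)|$, the logarithms of the ratios of $z,\zeta_1,\zeta_2$ are $\bigO(sN^{-1/2})$. Therefore
\[
\widetilde\theta-\theta=\bigO(\nu sN^{-1/2})=\bigO(N^{-1}),\qquad
\widetilde X_1-X_1=\bigO\left(\nu N^{1/2}|\ln(z/\zeta_1)|^2\right)=\bigO(sN^{-1}).
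\]
Join $(X_0,X_1,\theta)$ to $(X_0,\widetilde X_1,\widetilde\theta)$ by a segment. Along it $X_1$ and the variables \eqref{rot} change by $\bigO(sN^{-1})=\bigO(N^{-1/2})$. So the exponentials in $M$ change by bounded factors, $\erfc X_2$ changes by $\bigO(N^{-1/2}\e^{-X_2^2})$, and $M$ grows by at most a bounded factor. By \eqref{dE},
\[
\widetilde\E-\E=\bigO\left(MsN^{-1}+|\e^{-Q}|N^{-1}\right)=\bigO(MN^{-1/2}).
\]
As $\widetilde R=R+\pi^2(\widetilde\E-\E)$, this proves the first claim of (i). For $\Re x\ge0$ we have $|\erfc x|\asymp|\e^{-x^2}|/(1+|x|)$ \cite[\S\S7.12--7.13]{DLMF}. Since $1+|X_0|\asymp s$, we get $M=\bigO(\widetilde M)$, which is the second claim.

In (ii), $M$ is bounded and $\widetilde\E-\E=\bigO(N^{-1})$. At $z$ and at $\zeta_2$ we have $g_j=\im/3$, $\D\alpha_j=\im$ and $\D\theta=0$, up to $\bigO(N^{-1/2})$. The third term of \eqref{next} is $\bigO(N^{-1})$. Hence \eqref{next} reduces to \eqref{zone}.

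Apart from a term that is $\bigO(N^{-1})$ here, the additional term of \cite{HKNO} is
\[
-\pi d_2\sqrt{\frac{2\pi}{N_1}}\e^{-X_1^2}\erfc X_0+\left(\im g_0(\zeta_2)\sqrt{\frac{2\pi N_1}{N_0N_2}}-d_2\,\D\alpha_0(\zeta_2)\sqrt{\frac{2\pi N_0}{N_1N_2}}\right)\e^{-Y^2}v_2,
\]
where
\[
d_2=\frac{\im}{1-z/\zeta_1}\left(1-\e^{X_1^2-\widetilde X_1^2}\frac{\D\alpha_0(z)}{\D\alpha_0(\zeta_1)}\right).
\]
Now $X_1^2-\widetilde X_1^2=\bigO(N\nu|1-z/\zeta_1|^3)$ and $\D\alpha_0=\im+\frac\im3(t/\zeta_0-1)+\cdots$. So $d_2=\im/3+\bigO(N^{-1/2})$, and this term also reduces to \eqref{zone}. Away from the zeros of $\erfc X_2$, the quantity $\widetilde M$ is bounded below, and both printed estimates follow.
\end{proof}

\section{Conclusion and discussion}

The function \eqref{Erfc} does govern the smoothing of the higher-order Stokes phenomenon on the whole range considered in \cite{HKNO}, once its third argument is allowed to vary with $z$. Geometrically, $\E$ replaces the curve $t\mapsto(X_0,X_1)$ by a straight line. In \cite{HKNO} this is the tangent at $t=\zeta_1$. Here it is the line through the point $t=z$ on which $X_0^2+X_1^2$ has the same critical value $Y^2$ as on the curve. With this choice the whole remainder is given by \eqref{exact}.

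The arctangent multiplier of \cite[Corollary 9.1]{HKNO} uses the uniform approximation only at $X_2=Y=0$. That point is covered by Corollary \ref{cor}(ii), so the multiplier is unaffected by the amendments.

\appendix

\section{The integral representation of the second hyperterminant}\label{appA}

Suppose first that $0<\arg(\sigma_1/\sigma_0)<\pi$ and $|\arg(\sigma_jz)|<\frac\pi2$. The substitution $\tau_j=zu_j$ gives
\[
v_j=\int\frac{\e^{\sigma_jz(u-1)}u^{N_j}}{1-u}\id u,\qquad
G=\iint\frac{\e^{z(\sigma_0(u_0-1)+\sigma_1(u_1-1))}u_0^{N_0}u_1^{N_1}}{(1-u_0)(u_0-u_1)}\id u_1\id u_0 ,
\]
along rays that may be held fixed for small changes in $z$. Differentiating $G$ brings down the factor $-\sigma_1(u_0-u_1)-\sigma_2(1-u_0)$, and each of its two terms cancels one pole. The first gives $v_0v_1'$. In the second put $u_0=\e^{\pi\im}rx/(\sigma_0z)$ and $u_1=\e^{\pi\im}r(1-x)/(\sigma_1z)$, with $r>0$ and $0<x<1$. It becomes
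\[
-\frac{\sigma_2\e^{\pi\im N_2}\Gamma(N_2+1)\e^{-\sigma_2z}}{\sigma_0^{N_0+1}\sigma_1^{N_1}z^{N_2+1}}
\int_0^1\frac{x^{N_0}(1-x)^{N_1}}{1-(1+\sigma_1/\sigma_0)x}\id x=-Cv_2',
\]
by Euler's integral for ${}_2F_1$. Thus $(G+Cv_2)'=v_0v_1'$. Since $G$ and $v_2$ tend to zero along $L$, we obtain \eqref{W}. Its right-hand side is analytic for $z\in S$ and $|\arg(\sigma_1/\sigma_0)|<\pi$, so the identity persists there.

\section{Properties of the smoothing function}\label{appB}

Let $X_0,X_1$ be real and $0<\theta<\frac\pi2$. By \eqref{Erfc} and \eqref{rot},
\begin{equation}\label{Ereal}
\E=\frac2{\sqrt\pi}\int_{X_1}^\infty\e^{-u^2}\erfc\left(\frac{Y+u\sin\theta}{\cos\theta}\right)\d u .
\end{equation}
This is a Gaussian integral over a wedge with vertex $(X_1,X_0)$. Polar coordinates about the vertex give \eqref{polar}, which is visibly entire.

Regard $X_1,Y,\theta$ as the independent variables in \eqref{Ereal}. The derivative in $X_1$ gives the first term of \eqref{dE}. For the other two, differentiate under the integral sign and substitute $\xi=(u+Y\sin\theta)/\cos\theta$:
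\[
\frac{\partial\E}{\partial Y}=-\frac4\pi\e^{-Y^2}\int_{X_2}^\infty\e^{-\xi^2}\id\xi,\qquad
\frac{\partial\E}{\partial\theta}=-\frac4\pi\e^{-Y^2}\int_{X_2}^\infty\xi\e^{-\xi^2}\id\xi .
\]
This proves \eqref{dE} for real variables, and hence everywhere.

Finally, put $u=X_1(1+s)$ in \eqref{Ereal}. By analytic continuation from positive values,
\[
\E=\frac{2X_1}{\sqrt\pi}\int_0^\infty\e^{-X_1^2(1+s)^2}\erfc(X_0+sX_1\tan\theta)\id s
\]
whenever $0<\Re\theta<\frac\pi2$ and $X_0$, $X_1$, $X_1\tan\theta$ lie in the sector $|\arg x|<\frac\pi4$. In that sector $|\erfc x|\le1$, and so
\begin{equation}\label{decay}
|\E|\le|X_1|\left(\Re X_1^2\right)^{-1/2}\e^{-\Re X_1^2}.
\end{equation}

\end{document}
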